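\documentclass{amsart}
\usepackage{amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\NC}{\mathrm{nc}}
\newcommand{\NChow}{\mathrm{NChow}}
\newcommand{\NNum}{\mathrm{NNum}}
\newcommand{\Chow}{\mathrm{Chow}}
\newcommand{\Num}{\mathrm{Num}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Hmo}{\mathrm{Hmo}}
\newcommand{\rep}{\mathrm{rep}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Lotimes}{\otimes^{\mathbf{L}}}
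\newcommand{\sg}{{}^{\sigma\!}}
\newcommand{\too}{\longrightarrow}

\begin{document}

\title[A direct construction of Weil restriction]{A direct construction of the Weil restriction of noncommutative motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tabuada proved that Weil restriction along a finite separable field extension acts on noncommutative Chow motives and on noncommutative numerical motives, with coefficients in any binomial ring. We give a simpler proof. With integer coefficients, every correspondence is the class of a single bimodule, and we apply Weil restriction to that bimodule. Two short lemmas show that this is well defined; polynomial functors and polynomial maps are not needed. Binomial coefficients then require only Newton's interpolation formula. We also recover the comparison with Karpenko's functor and the computation for central simple algebras.
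\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Weil restriction}
Let $l/k$ be a separable field extension of finite degree $d$. Weil \cite{Weil} attached to a quasi-projective $l$-scheme $X$ a quasi-projective $k$-scheme $\cR_{l/k}(X)$ which, over a Galois closure, is the product of the $d$ conjugates of $X$. Karpenko \cite{Karpenko} made this construction act on algebraic cycles and Chow motives, and Joukhovitski \cite{Jou} made it act on Grothendieck groups of vector bundles. In both cases the obstacle is that a product of $d$ conjugates is not additive.

\subsection*{Noncommutative motives}
In Kontsevich's category $\NChow(k)$ of noncommutative Chow motives, smooth proper differential graded (=dg) algebras take the place of varieties, and Grothendieck classes of bimodules take the place of cycles; see \S\ref{sec:motives}. Tabuada \cite{Tab} defined the Weil restriction of a dg algebra and proved that it extends to a $\otimes$-functor $\NChow(l)\to\NChow(k)$.

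\subsection*{Motivation}
The heart of that proof \cite[\S\S8--11]{Tab} is the passage from modules to their classes. The group $K_0$ is built in four stages: a monoid of dg modules, its group completion, and two successive quotients. Weil restriction is recognized as a polynomial functor and is carried through these stages by Joukhovitski's extension and factorization theorems for polynomial maps. Functoriality is deduced from the uniqueness of polynomial extensions, and other coefficients are reached through a theorem of Xantcha \cite{Xantcha}. This suggests two questions:
\begin{itemize}
\item[{\bf Q1:}] {\it Can the functor on $\NChow(l)$ be obtained without polynomial maps?}
\item[{\bf Q2:}] {\it Can the coefficients be changed in a way that makes functoriality automatic?}
\end{itemize}
We answer both affirmatively. In each case the morphisms form a quotient of a set on which Weil restriction is already defined and already respects composition.

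\section{Statement of results}
Fix a finite Galois extension $L/k$ containing $l$, with group $G$. Let $\Sigma\simeq G/\mathrm{Gal}(L/l)$ be the $G$-set of the $d$ embeddings $l\to L$ over $k$. For a complex of $l$-vector spaces $V$, put
\begin{equation}\label{eq:W}
\sg V:=V\otimes_{l,\sigma}L\,,\qquad T(V):=\bigotimes_{\sigma\in\Sigma}\sg V\,,\qquad W(V):=T(V)^G\,.
\end{equation}
The middle tensor product is over $L$. An element $\rho\in G$ acts on it through the maps $\mathrm{id}\otimes\rho:\sg V\to{}^{\rho\sigma\!}V$, with the Koszul sign rule. The Weil restriction of a dg $l$-algebra $A$, as defined in \cite{Tab}, is $\cR^\NC_{l/k}(A):=W(A)$. The main theorem is the following.

\begin{theorem}[{\cite[Thms.~2.2 and 2.3]{Tab}}]\label{thm:main}
The functor $\cR^\NC_{l/k}$ preserves smoothness and preserves properness. Its restriction to smooth proper dg algebras extends to a $\otimes$-functor
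$$\cR^\NC_{l/k}:\NChow(l)\too\NChow(k)\,.$$
\end{theorem}

In our proof, which answers Q1, the rule $[M]\mapsto[W(M)]$ is the entire definition of the functor on morphisms.

A commutative ring $R$ is {\em binomial} if it is torsion-free and closed, inside $R\otimes\bbQ$, under the operations $r\mapsto\binom rm$. Our proof of the next statement answers Q2.

\begin{theorem}[{\cite[Prop.~2.5 and Thm.~2.8]{Tab}}]\label{thm:coeff}
For every binomial ring $R$, the functor of Theorem~\ref{thm:main} extends to a $\otimes$-functor $\NChow_R(l)\to\NChow_R(k)$. The latter descends to a $\otimes$-functor $\NNum_R(l)\to\NNum_R(k)$.
\end{theorem}

For completeness we also derive the statements of \cite[\S2]{Tab} which involve schemes. Here $A_X$ is a dg algebra Morita equivalent to the perfect complexes on $X$, and a star indicates correspondences of arbitrary codimension. When $\bbQ\subseteq R$, we write $\Psi:\Chow_R^\ast\to\NChow_R$ for the comparison functor; see \S\ref{sec:schemes}.

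\begin{theorem}[{\cite[Prop.~2.5, Thms.~2.6 and 2.8]{Tab}}]\label{thm:schemes}
Let $R$ be a binomial ring.
\begin{itemize}
\item[(i)] Karpenko's $\otimes$-functors extend to $\Chow_R$ and $\Chow^\ast_R$, and descend to $\Num_R$ and $\Num_R^\ast$.
\item[(ii)] If $X$ is quasi-projective over $l$, then $\cR^\NC_{l/k}(A_X)$ is Morita equivalent to $A_{\cR_{l/k}(X)}$.
\item[(iii)] If $\bbQ\subseteq R$, then $\Psi$ commutes with Weil restriction up to natural isomorphism, both on Chow motives and on numerical motives.
\end{itemize}
\end{theorem}

\begin{remark}[Earlier work]
The theorems are Tabuada's. What we contribute is a shorter route to them, whose ingredients have the following sources.

The method of polynomial maps goes back to Dold \cite{Dold}, and it also underlies the polynomial functoriality of $K$-theory \cite{BGMN}. Norms in $\infty$-categorical settings are constructed, by much heavier means, in \cite{BH,HR}. We use none of these results.

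The closest work is that of uit de Bos and Taelman \cite[\S4]{BT}, to whom we owe the idea of presenting $K_0$ as a quotient {\em set} in order to define non-additive maps on it. They treat non-negatively graded complexes over an abelian category, and they need the Dold--Kan correspondence and K\"ock's resolution by cross effects. In our setting one filtration suffices. It is the usual filtration of a tensor power, which also occurs as one step of \cite[\S11]{Tab}. Lemma~\ref{lem:K0} is a form of a known criterion for equality in $K_0$; compare \cite[Lem.~2.4]{Thomason} and \cite{ES}. The extension of a single polynomial map to binomial scalars, using the free binomial ring, is due to Xantcha \cite{Xantcha}; we prove directly the version for functors that we need. For numerical motives and for schemes we keep Tabuada's strategy of passing to $L$.
\end{remark}

\section{Computations}
Since every class is the class of a module, a formula checked on modules holds for all classes.

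\begin{example}[Central simple algebras]
Let $C$ be a central simple $l$-algebra, and let $\chi$ denote the Euler characteristic over the ground field. A minimal right ideal of $C$ has dimension $\mathrm{ind}(C)\deg(C)$, so $[M]\mapsto\chi(M)/\deg(C)$ identifies $K_0(C)$ with $\mathrm{ind}(C)\cdot\bbZ$. By \eqref{eq:descent} below, $W(C)$ is central simple of degree $\deg(C)^d$, and $\chi(W(M))=\chi(M)^d$. Hence $[M]\mapsto[W(M)]$ is the map $n\mapsto n^d$. Taking $C=A^\op\otimes A'$ gives \cite[Thm.~3.12]{Tab}.
\end{example}

\subsection*{Notations}
A $\otimes$-functor is a strong symmetric monoidal functor, not assumed additive. A subscript, as in $V_L$ or $S_R$, denotes extension of scalars. Modules and bimodules are dg.

\section{Noncommutative motives}\label{sec:motives}
We recall the definitions; see \cite{Keller} and \cite[\S\S4--5]{Tab}. A module over a dg $k$-algebra $A$ is {\em perfect} if it lies in the thick subcategory of the derived category $\cD(A)$ generated by $A$. The algebra $A$ is {\em smooth} if it is perfect over $A^\op\otimes A$, and {\em proper} if $H^\ast(A)$ has finite total dimension.

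Let $\rep(A,A')\subseteq\cD(A^\op\otimes A')$ be the thick subcategory of those $A$-$A'$-bimodules which are perfect over $A'$. Let $\Hmo_0(k)$ be the category whose objects are the dg $k$-algebras, with
$$\Hom(A,A'):=K_0\,\rep(A,A')\,,\qquad [M']\circ[M]:=[M\Lotimes_{A'}M']\,.$$
It is symmetric monoidal under $\otimes_k$. A homomorphism $A\to A'$ makes $A'$ into a bimodule, and this defines a $\otimes$-functor from dg algebras to $\Hmo_0(k)$.

For a $\bbZ$-linear category $\cC$, let $\cC_R$ be obtained by tensoring all groups of morphisms with $R$. Then $\NChow_R(k)$ is the idempotent completion of the full subcategory of smooth proper dg algebras in $\Hmo_0(k)_R$; we omit $R$ when $R=\bbZ$. This category is rigid, the dual of $A$ being $A^\op$ \cite[Thm.~5.8]{CT}. The morphisms $f:a\to b$ such that $\mathrm{trace}(g\circ f)=0$ for all $g:b\to a$ form a $\otimes$-ideal $\cN$ \cite[\S7.1]{AK}. Finally, $\NNum_R(k)$ is the idempotent completion of $\NChow_R(k)/\cN$.

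Any $\otimes$-functor $F$, additive or not, extends to idempotent completions by the rule $(a,e)\mapsto(F(a),F(e))$. We may therefore ignore these completions in all the proofs.

\section{DG Galois descent}\label{sec:descent}
Classical Galois descent \cite[II, Thm.~5.3]{KO} states that $(-)^G$ is a $\otimes$-equivalence from $L$-vector spaces with a semilinear $G$-action to $k$-vector spaces, with inverse $(-)_L$. Apply it in each degree. Since $T$ is symmetric monoidal, we find that $W$ is a $\otimes$-functor from complexes over $l$ to complexes over $k$, and that
\begin{equation}\label{eq:descent}
W(V)_L\simeq T(V)
\end{equation}
as $\otimes$-functors. In particular, $W$ takes dg algebras to dg algebras and $A$-$A'$-bimodules to $W(A)$-$W(A')$-bimodules, and it commutes with opposites and with tensor products over the ground field.

\begin{lemma}\label{lem:basic}
The functor $W$ has the following properties.
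\begin{itemize}
\item[(i)] It preserves quasi-isomorphisms and finiteness of the total dimension of cohomology.
\item[(ii)] If $M$ is a perfect $A$-module, then $W(M)$ is a perfect $W(A)$-module.
\item[(iii)] For an $A$-$A'$-bimodule $M$ and an $A'$-$A''$-bimodule $M'$, the bimodules $W(M)\Lotimes_{W(A')}W(M')$ and $W(M\Lotimes_{A'}M')$ are quasi-isomorphic.
\end{itemize}
\end{lemma}
\begin{proof}
(i) By \eqref{eq:descent} and the K\"unneth formula, $H^\ast(W(V))_L\simeq T(H^\ast(V))$.

(ii) Base change and $\otimes_L$ are triangulated in each variable and preserve free modules of rank one. Hence $T(M)$ is perfect over $T(A)$. As $W(A)$-modules, $T(A)$ and $T(M)$ are sums of $[L:k]$ copies of $W(A)$ and $W(M)$, respectively. So $T(M)$ and its summand $W(M)$ are perfect over $W(A)$.

(iii) Replace $M$ by a cofibrant resolution, so that $M\otimes_{A'}-$ preserves acyclicity. Then so does $T(M)\otimes_{T(A')}-$, which is computed by applying the $d$ functors $\sg M\otimes_{\sg A'}-$ in turn. By \eqref{eq:descent}, so does $W(M)\otimes_{W(A')}-$. Both derived tensor products are thus ordinary ones. The natural map $W(M)\otimes_{W(A')}W(M')\to W(M\otimes_{A'}M')$ is invertible, since over $L$ it only rearranges tensor factors.
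\end{proof}

We also record the effect of $W$ on a direct sum of bimodules. Expanding the product $T(M_0\oplus\cdots\oplus M_n)$ gives a summand $\bigotimes_\sigma\sg M_{\alpha(\sigma)}$ for each map $\alpha:\Sigma\to\{0,\ldots,n\}$. The group $G$ permutes these summands without changing the numbers $a_j:=\#\alpha^{-1}(j)$. Collecting the summands with given $a_j$ and taking invariants, we obtain a decomposition of dg bimodules
\begin{equation}\label{eq:sum}
W(M_0\oplus\cdots\oplus M_n)=\bigoplus_{a_0+\cdots+a_n=d}W_{a_0,\ldots,a_n}\,.
\end{equation}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
Properness is preserved by Lemma~\ref{lem:basic}(i). Smoothness is preserved by Lemma~\ref{lem:basic}(ii), applied to the $(A^\op\otimes A)$-module $A$. The same two items show that $W$ induces a functor $\rep(A,A')\to\rep(W(A),W(A'))$. We now show that $[W(M)]$ depends only on $[M]$.

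\begin{lemma}\label{lem:K0}
Let $\cT$ be an essentially small triangulated category. Let $Q$ be the set of isomorphism classes of objects, modulo the equivalence relation generated by
$$M\sim M_0\oplus M_1\quad\text{for every distinguished triangle}\quad M_0\to M\to M_1\to M_0[1]\,.$$
Then $M\mapsto[M]$ is a bijection $Q\to K_0(\cT)$.
\end{lemma}
\begin{proof}
Adding $P\stackrel{=}{\to}P\to0\to P[1]$ to a triangle shows that $\sim$ is compatible with direct sums. So $Q$ is a commutative monoid. The triangle $M\to0\to M[1]\to M[1]$ gives $M\oplus M[1]\sim0$, so $Q$ is a group. The defining relations of $K_0(\cT)$ hold in $Q$. They give a homomorphism $K_0(\cT)\to Q$, which is inverse to $M\mapsto[M]$.
\end{proof}

\begin{lemma}\label{lem:triangle}
For every distinguished triangle $M_0\to M\to M_1\to M_0[1]$ in $\rep(A,A')$, we have $[W(M)]=[W(M_0\oplus M_1)]$ in $K_0\,\rep(W(A),W(A'))$.
\end{lemma}
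\begin{proof}
Up to quasi-isomorphism, $M$ is the cone of a morphism of dg bimodules $M_1[-1]\to M_0$. Thus $M=M_0\oplus M_1$ as graded bimodules, and the two differentials differ by a map $M_1\to M_0$. Consequently $W(M)$ and $W(M_0\oplus M_1)=\bigoplus_iW_{d-i,i}$ agree as graded bimodules. By the Leibniz rule, the difference of their differentials lowers $i$ by one. The sums $\bigoplus_{j\leq i}W_{d-j,j}$ therefore form a finite filtration of $W(M)$ by dg sub-bimodules, whose successive quotients are the dg bimodules $W_{d-i,i}$. These lie in $\rep(W(A),W(A'))$, being summands of $W(M_0\oplus M_1)$. Hence both classes equal $\sum_i[W_{d-i,i}]$.
\end{proof}

By the two lemmas, the rule
\begin{equation}\label{eq:map}
w:K_0\,\rep(A,A')\too K_0\,\rep(W(A),W(A'))\,,\qquad[M]\mapsto[W(M)]\,,
\end{equation}
is well defined, and it is defined on {\em every} element. Any identity involving $w$ can therefore be checked on bimodules. Composition is preserved by Lemma~\ref{lem:basic}(iii). The bimodule of a homomorphism $\varphi$ is sent to the bimodule of $W(\varphi)$. So $w$ preserves identities, and defines a functor $\Hmo_0(l)\to\Hmo_0(k)$ extending $\cR^\NC_{l/k}$.

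The isomorphisms $k\simeq W(l)$ and $W(A)\otimes W(A')\simeq W(A\otimes A')$ satisfy the coherence axioms already as homomorphisms of dg algebras. They are natural on $\Hmo_0(l)$ because $W(M)\otimes W(M')\simeq W(M\otimes M')$ as bimodules. Hence our functor is a $\otimes$-functor. Restricting it to smooth proper dg algebras proves Theorem~\ref{thm:main}. \qed

\section{Binomial rings}\label{sec:binomial}
For a map $f:S\to S'$ of abelian groups, put $\Delta_xf(y):=f(y+x)-f(y)$. Say that $f$ has {\em degree $\leq d$} if $\Delta_x^{d+1}f=0$ for all $x\in S$. The operators $\Delta_x$ commute, so they preserve this condition. Since translation by $x$ is the operator $1+\Delta_x$, such a map satisfies Newton's formula
\begin{equation}\label{eq:Newton}
f(y+nx)=\sum_{m=0}^d\binom nm\Delta_x^mf(y)\,,\qquad n\in\bbZ\,.
\end{equation}

\begin{proposition}\label{prop:binomial}
Let $F:\cC\to\cC'$ be a $\otimes$-functor between $\bbZ$-linear symmetric monoidal categories, of degree $\leq d$ on each group of morphisms. For every binomial ring $R$, it extends to a $\otimes$-functor $\cC_R\to\cC'_R$.
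\end{proposition}
\begin{proof}
Let $\Lambda\subset\bbQ[t_r:r\in R]$ be the ring of polynomials which take integer values on $\bbZ^R$. It is classical that the finite products $\binom t\nu:=\prod_r\binom{t_r}{\nu_r}$ form a $\bbZ$-basis of $\Lambda$ \cite[Ch.~XI]{CC}. Since $R$ is binomial, $t_r\mapsto r$ defines a surjective ring homomorphism $\Lambda\to R$. Let $J$ be its kernel. If $b\in J$ and $m\geq1$, then $\binom bm\in J$, because it maps to $\binom0m=0$.

For any abelian group $S$, evaluation embeds $S_\Lambda$ in the group of functions $\bbZ^R\to S$. Indeed, if $u=\sum s_\nu\otimes\binom t\nu$ and $\nu$ is minimal, for the componentwise order, with $s_\nu\neq0$, then $u(\nu)=s_\nu$. Thus the morphisms of $\cC_\Lambda$ are certain functions on $\bbZ^R$ with values in the morphisms of $\cC$. They are composed and tensored pointwise.

Let $f:S\to S'$ have degree $\leq d$. For $u\in S_\Lambda$, $b\in\Lambda$ and $x\in S$, formula \eqref{eq:Newton} gives an equality of functions
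$$f\circ(u+bx)=f\circ u+\sum_{m=1}^d\binom bm\,(\Delta_x^mf)\circ u\,.$$
It has two consequences. First, $f\circ u\in S'_\Lambda$ for every $u=\sum_ib_ix_i$; this follows by induction on the number of terms, for all $f$ of degree $\leq d$ at once. Second, taking $b\in J$, the image of $f\circ u$ in $S'_R=S'_\Lambda/JS'_\Lambda$ depends only on the image of $u$ in $S_R$.

By the first consequence, applying $F$ pointwise defines a $\otimes$-functor $\cC_\Lambda\to\cC'_\Lambda$, which agrees with $F$ on constant functions. By the second, it passes to the quotients $\cC_R$ and $\cC'_R$.
\end{proof}

\section{Proof of Theorem~\ref{thm:coeff}}\label{sec:coeff}
\subsection*{Coefficients}
Apply \eqref{eq:sum} with $M_0=M$ and $M_1=\cdots=M_n=P$, and group the summands according to the set $I=\{j\geq1:a_j>0\}$. Up to isomorphism, the contribution of $I$ depends on $n$ and $I$ only through $\#I$, and it is zero if $\#I>d$. Hence there are classes $c_m$ such that
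$$w([M]+n[P])=\sum_{m=0}^d\binom nm c_m\qquad\text{for all }n\geq0\,.$$
So $w$ has degree $\leq d$, and Proposition~\ref{prop:binomial} gives the $\otimes$-functor $\NChow_R(l)\to\NChow_R(k)$. We still denote it by $w$.

\subsection*{Numerical equivalence}
A finite field extension $K\to K'$ gives an $R$-linear $\otimes$-functor $(-)_{K'}:\NChow_R(K)\to\NChow_R(K')$, by extension of scalars of algebras and bimodules. Write $\sg f$ for the base change of $f$ along $\sigma:l\to L$. Then
\begin{equation}\label{eq:product}
w(f)_L=\bigotimes_{\sigma\in\Sigma}\sg f\,.
\end{equation}
Indeed, with integer coefficients this is \eqref{eq:descent}. It then holds pointwise with coefficients in $\Lambda$, and hence with coefficients in $R$.

\begin{lemma}\label{lem:num}
A morphism $f$ of $\NChow_R(K)$ lies in $\cN$ if and only if $f_{K'}$ does.
\end{lemma}
\begin{proof}
By rigidity we may assume that $f$ is a morphism $K\to A$ from the unit. Then $f\in\cN$ means that $g\circ f\in R$ vanishes for all $g:A\to K$. Since $g_{K'}\circ f_{K'}=g\circ f$ in $R$, the condition $f_{K'}\in\cN$ implies $f\in\cN$.

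Conversely, every $P\in\rep(A_{K'},K')$ restricts to an object $P|_K\in\rep(A,K)$, and $M_{K'}\Lotimes_{A_{K'}}P\simeq M\Lotimes_AP|_K$ for all $M\in\rep(K,A)$. Taking Euler characteristics and extending $R$-linearly gives
$$[K':K]\cdot([P]\circ f_{K'})=[P|_K]\circ f\,.$$
Since $R$ is torsion-free, $f\in\cN$ implies $f_{K'}\in\cN$.
\end{proof}

Suppose that $f\equiv g$ modulo $\cN$. By Lemma~\ref{lem:num}, $\sg f\equiv\sg g$ for every $\sigma$. As $\cN$ is a $\otimes$-ideal, \eqref{eq:product} gives $w(f)_L\equiv w(g)_L$. By Lemma~\ref{lem:num} again, $w(f)\equiv w(g)$. This proves Theorem~\ref{thm:coeff}. \qed

\begin{remark}[Other equivalence relations]\label{rk:faithful}
The last paragraph applies to any family of $\otimes$-ideals which finite base change preserves and reflects. When $\bbQ\subseteq R$, base change is faithful: by rigidity it suffices to consider $K_0(A)_R\to K_0(A_{K'})_R$, whose composite with restriction is multiplication by $[K':K]$. In this case the argument covers, for instance, $\otimes$-nilpotence.
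\end{remark}

\section{Proof of Theorem~\ref{thm:schemes}}\label{sec:schemes}
Let $X$ be a quasi-projective $l$-scheme and put $Y:=\cR_{l/k}(X)$. By construction, $Y_L\simeq\prod_\sigma\sg X$ compatibly with the actions of $G$.

\subsection*{Item (i)}
Karpenko's functors \cite{Karpenko} act on correspondences by the following rule, which respects rational equivalence: a cycle $\alpha$ on $X$ is sent to the unique cycle $\cR(\alpha)$ on $Y$ with
\begin{equation}\label{eq:cycles}
\cR(\alpha)_L=\prod_{\sigma\in\Sigma}\sg\alpha\,.
\end{equation}
The product $\prod_\sigma\sg(\alpha+n\beta)$ is a polynomial of degree $\leq d$ in $n$, and base change is injective on cycles. So $\cR$ has degree $\leq d$ on cycles, hence on Chow groups, and Proposition~\ref{prop:binomial} applies. As before, \eqref{eq:cycles} persists with coefficients in $R$. For $Z$ smooth and projective over $K$, with projection $p:Z_{K'}\to Z$, we have
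$$\deg(p^\ast\alpha\cdot p^\ast\beta)=\deg(\alpha\cdot\beta)\,,\qquad[K':K]\deg(p^\ast\alpha\cdot\gamma)=\deg(\alpha\cdot p_\ast\gamma)\,.$$
These formulas give Lemma~\ref{lem:num} for cycles, and numerical descent follows as in \S\ref{sec:coeff}.

\subsection*{Item (ii)}
Let $Z$ be quasi-projective over a field $K$. Consider a complex $P$ of quasi-coherent sheaves on $Z$ with an action of a dg $K$-algebra $A$. Call $(A,P)$ a {\em model} of $Z$ if $P$ is perfect, $P$ generates $\cD(Z)$, and $H^\ast(A)\to\Hom^\ast_{\cD(Z)}(P,P)$ is bijective. We use three standard facts.
\begin{itemize}
\item[(a)] Models exist \cite[Thm.~3.1.1]{BV}: take a K-injective perfect generator and its endomorphism dg algebra $A_Z$. Every model defines a Morita equivalence from $A$ to the dg category of perfect complexes on $Z$ \cite[\S3]{Keller}.
\item[(b)] The external product of models of $Z$ and $Z'$ is a model of $Z\times Z'$, by \cite[Lem.~3.4.1]{BV} and the K\"unneth formula.
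\item[(c)] For $K'/K$ finite, $(A,P)$ is a model if and only if $(A_{K'},P_{K'})$ is one. Indeed, the adjoint functors $p^\ast$ and $p_\ast$ preserve perfect complexes and detect zero objects, and $p_\ast p^\ast=-\otimes_KK'$.
\end{itemize}
Let $(A_X,P)$ be a model of $X$. By (b) and (c), $(T(A_X),\boxtimes_\sigma\sg P)$ is a model of $Y_L$. The group $G$ acts semilinearly on this pair, as in \eqref{eq:W}. By Galois descent for quasi-coherent sheaves, the pair is the base change of a pair $(W(A_X),P')$ on $Y$. By (c) the latter is a model, and (a) gives the required Morita equivalence.

\subsection*{Item (iii)}
The $\otimes$-functor $\Psi$ of \cite[Thm.~1.1 and \S8]{CvsNC} sends a smooth projective $X$ to $A_X$. On correspondences it is the inverse of $\mathrm{ch}\cdot\sqrt{\mathrm{Td}}$, and its monoidal constraint is induced by $\boxtimes$. In particular it commutes with base change.

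Let $\theta_X:W(A_X)\to A_Y$ be the isomorphism of motives given by item (ii). Its base change to $L$ is defined by $\boxtimes_\sigma\sg P$, so it is the monoidal constraint $\bigotimes_\sigma\Psi(\sg X)\simeq\Psi(\prod_\sigma\sg X)$. For a correspondence $\alpha$ from $X$ to $X'$, we must show that
$$\theta_{X'}\circ w(\Psi(\alpha))=\Psi(\cR(\alpha))\circ\theta_X\,.$$
By Remark~\ref{rk:faithful}, it suffices to check this over $L$. There, by \eqref{eq:product} and \eqref{eq:cycles}, it is the naturality of the monoidal constraint with respect to the morphisms $\sg\alpha$. Finally, the natural isomorphism $\theta$ induces one between the corresponding functors on the numerical quotients. \qed

\end{document}
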